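\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathsf T}
\newcommand{\R}{\mathsf R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Horseshoes and strange attractors in an intermittently driven damped oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a damped linear oscillator, driven sinusoidally only inside a strip of phase space, becomes chaotic when the strip is thin. For every damping and every frequency outside a closed set of Hausdorff dimension zero, all sufficiently thin strips give a horseshoe. For every subcritical damping and every frequency interval, all sufficiently thin strips give strange attractors for a positive measure set of frequencies in that interval. If the drive is instead a Gaussian force redrawn at each entry, the oscillator almost surely comes to rest.
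\end{abstract}

\section{Introduction}

A linear oscillator becomes nonlinear when its drive is confined to a range of positions. John and Nandakumaran \cite{JN} studied such an oscillator numerically and reported chaos under both sinusoidal and random driving. Related models are the kick-excited pendulum \cite{DP} and the oscillator with a step-like force \cite{Bu}. We know of no earlier proof of chaos for the model of \cite{JN}. The closest rigorous results concern grazing in impact systems \cite{No}, where horseshoes occur near a parameter with a grazing periodic orbit that satisfies certain sign conditions \cite{Kr}, and kicked oscillators with strong contraction between kicks \cite{LY}.

Here we prove chaos with arbitrarily weak damping and without assuming a grazing periodic orbit. First we treat the deterministic drive, for which we obtain horseshoes and then strange attractors. Then we show that the irregular motion under the random drive is a transient.

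Three tools are borrowed. We continue chains of singular orbits as in the anti-integrable limit \cite{AA,BM}. We bound an exceptional set by counting itineraries, as is done for piecewise isometries and contractions \cite{Bz,Ga}. We pass from homoclinic tangencies to attractors using \cite{MV,WY}. The new step is to show that the required chains and tangencies exist throughout the frequency range.

\section{Basic model}

The oscillator is
\begin{equation}\label{model}
\ddot x+\gamma\dot x+\Omega^2x=a\,\mathbf 1_{\{|x|\le s\}}\,f(t),
\end{equation}
with all parameters positive. We choose the time unit so that $\Omega=1$, and put $y=x/s$ and $A=a/s$. The strip becomes $|y|\le1$ and the amplitude becomes $A$. Thus a thin strip means large $A$. For $\gamma<2$ write
\[
\nu=\sqrt{1-\gamma^2/4},\qquad q=e^{-\gamma\pi/\nu}.
\]

A trajectory leaving the strip with speed $v>0$ makes a free \emph{flight}. It returns to the same edge after a time $\tau(v)$, with speed $\rho(v)\in(0,v)$. Both functions are analytic. Let $S$ solve the free equation with $S(0)=0$, $\dot S(0)=1$. Differentiating $y(\tau)=1$ in $v$ gives
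\[
\tau'(v)=S(\tau)/\rho(v)>0 .
\]
So $\tau$ increases from $0$ to $\pi/\nu$ if $\gamma<2$, and from $0$ to $\infty$ if $\gamma\ge2$. For $\gamma<2$, the implicit function theorem applied to $y/v$ shows that $\tau$ and $\rho/v$ are analytic in $1/v$ at $0$, with
\begin{equation}\label{flight}
\tau(v)=\frac\pi\nu-\frac{1+q^{-1/2}}{v}+O(v^{-2}),\qquad
\frac{\rho(v)}v=\sqrt q+O(v^{-1}).
\end{equation}

\section{Deterministic driving}

\subsection{Dynamical equations}

Let $f(t)=\sin\omega t$. Define the \emph{phase} to be $\omega t$ at the left edge and $\omega t+\pi$ at the right edge. This identifies the edges through the symmetry $(y,\omega t)\mapsto(-y,\omega t+\pi)$. The resulting twofold quotient does not affect our conclusions. All orbits that we construct cross the edges with nonzero speed, so the section maps are analytic near them.

Put $\eps=\delta^3=(4A)^{-1/2}$. Suppose a trajectory enters the strip at phase $\phi$ with speed $v$. Its depth $z\in[0,2]$, a time $\eps r$ later, satisfies
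\begin{equation}\label{inside}
z_{rr}=\tfrac14\sin(\phi+\eps\omega r)-\eps\gamma z_r+\eps^2(1-z),\qquad z_r(0)=u:=\eps v .
\end{equation}
Let $\gamma<2$, $\beta=\omega\pi/\nu$, $E=u^2$ and $g=E+\sin\phi$. At $\eps=0$ the trajectory is transmitted if $g>0$ and reflected if $g<0$. By \eqref{flight}, its next arrival is given by the \emph{limit map}
\begin{equation}\label{limit}
\T(\phi,E)=(\phi+\beta+\pi,\;qg)\quad(g>0),\qquad
\R(\phi,E)=(\phi+\beta,\;qE)\quad(g<0).
\end{equation}
It preserves $X=(\mathbb R/2\pi\mathbb Z)\times[0,q/(1-q)]$. A \emph{weak orbit} may use either branch where $g=0$. A word in $\T,\R$ is \emph{admissible} if some weak orbit in $X$ follows it.

Put $\lambda=qe^{-i\beta}$. Induction along a word gives
\begin{equation}\label{gn}
g_n=\im(w_ne^{i\phi_n})+q^nE_0,\qquad w_0=1,\qquad
w_{n+1}=\begin{cases}1-\lambda w_n&(\T),\\ 1+\lambda(w_n-1)&(\R).\end{cases}
\end{equation}
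Each $w_n$ is a polynomial in $\lambda$ with constant term $1$. Its nonzero coefficients are alternately $+1$ and $-1$.

A \emph{connection} $c$ of length $n$ is an orbit of \eqref{limit} starting at $(\phi_c,0)$, with $0<\phi_c\le\pi$, such that $g_j\ne0$ for $j<n$, $g_n=0$ and $w_n\ne0$. It enters the strip at rest and finally reaches an edge at rest. Its \emph{end phase} and \emph{slope} are
\[
\psi_c=\phi_n+\pi \bmod 2\pi,\qquad G_c=\partial g_n/\partial\phi_0=\pm|w_n|.
\]
If $\phi_c<\pi$ we call $c$ \emph{ordinary}. Then $E_j>0$ for $1\le j\le n$, and $0<\psi_c<\pi$. The remaining connection is the \emph{corner}, with $\phi_c=\pi$, $n=0$, $\psi_c=0$ and $G_c=-1$.

Write $\tau_k(v)=\sum_{j=0}^{k-1}\tau(\rho^j(v))$. A \emph{link} from $c$ to $c'$ is a pair $k\ge1$, $v>0$ such that
\begin{equation}\label{link}
\psi_c+\omega\tau_k(v)\equiv\phi_{c'}\pmod{2\pi},\qquad
\sin(\psi_c+\omega\tau_j(v))<0\quad(1\le j<k).
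\end{equation}
It describes $k$ flights separated by reflections. There is a link with $k=1$ whenever $\phi_{c'}\in(\psi_c,\psi_c+\beta)$. A \emph{path} is a sequence of consecutive links. Since $\rho$ is increasing, $\tau_k'>0$. Together with $G_c\neq0$, this shows that connections and links continue analytically under small changes of $\omega$.

\subsection{Analytical results}

By a \emph{horseshoe} we mean a compact, uniformly hyperbolic invariant set which is the suspension of a transitive subshift of finite type with positive entropy.

\begin{theorem}\label{horse}
For every $\gamma>0$ there is a closed subset $N_\gamma$ of $(0,\infty)$, of Hausdorff dimension zero, with the following property. If $\omega\notin N_\gamma$, there are $A_0,h>0$ such that for every $A>A_0$ equation \eqref{model} has a horseshoe with topological entropy at least $h$ and positive Lyapunov exponents at least $h\log A$.

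Moreover $N_\gamma\subset(0,3\nu]$ for $\gamma<2$, and $N_\gamma=\emptyset$ for $\gamma\ge2$. The pair $\gamma=0.1$, $\omega=0.3$ of \cite{JN} is not exceptional.
\end{theorem}

\begin{theorem}\label{attr}
Let $0<\gamma<2$ and let $W\subset(0,\infty)$ be any open interval. For every sufficiently large $A$ there is a set of $\omega\in W$, of positive Lebesgue measure, for which \eqref{model} has an attractor carrying an ergodic Sinai--Ruelle--Bowen (SRB) measure with a positive Lyapunov exponent. In particular, a set of initial conditions of positive Lebesgue measure has a positive Lyapunov exponent.
\end{theorem}

We study the limit map first and then return to the differential equation.

\subsubsection*{Connections of the limit map}

Fix $0<q<1$. Call $\beta$ \emph{generic} if $w_n\overline{w_m}\,e^{i(n-m)\beta}$ is non-real for every word and all $0\le m<n$. Call $\beta$ \emph{regular} if there is $\kappa>0$ such that, throughout a neighbourhood of $\beta$, all admissible words satisfy $|w_n|\ge\kappa$.

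\begin{lemma}\label{generic}
All but countably many $\beta$ are generic. For generic $\beta$, the ratio $\beta/\pi$ is irrational and no $w_n$ vanishes. A weak orbit starting on $E=0$ then meets $g=0$ at most once, and any weak orbit meets it at most twice.
\end{lemma}

\begin{proof}
Let $d=\deg w_m$. The expression in the definition is a Laurent polynomial in $e^{-i\beta}$ with real coefficients. Its lowest power is $-(d+n-m)$ and its highest is at most $d$. It is therefore not symmetric, so it is real at only finitely many points of the unit circle. The word $\R\cdots\R$ has $w_n=1$, which gives irrationality.

If $E_0=0$ and $g_m=g_n=0$, then \eqref{gn} makes the expression real. For a general weak orbit, the state after a zero $(\phi,-\sin\phi)$ either lies on $E=0$ or equals $\R(\phi,-\sin\phi)=\T(\phi+\pi,0)$. So at most one further zero follows.
\end{proof}

\begin{lemma}\label{dim}
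The values of $\beta$ that are not regular form a closed set of Hausdorff dimension zero.
\end{lemma}

\begin{proof}
Regularity is an open condition. Fix a generic $\beta_0$ and an integer $M\geq1$. By Lemma \ref{generic}, at most four admissible words of length $M$ start at any one state. Following a given word is a closed condition on the state and on $\beta$. By compactness there are $\eta>0$ and a bounded open interval $U\ni\beta_0$ such that any set of states of diameter less than $\eta$ produces at most four such words as $\beta$ ranges over $U$.

Let $L=jM$. Divide $X$ into cells of diameter $c\eta$, and $U$ into intervals of length at most $c\eta/L$, where $c=c(q)$ is small. Consider orbits with data in one cell and one interval. By \eqref{limit}, those that follow the same word stay within $\eta/2$ of each other for up to $L$ steps. Hence at most $CL4^{L/M}$ words of length $L$ are admissible for some $\beta\in U$, with $C$ independent of $L$.

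Suppose $\beta\in U$ is generic but not regular. Then there are words, admissible at parameters tending to $\beta$, with $w_n\to0$. Their lengths tend to infinity, because no fixed $w_n$ vanishes at $\beta$. The polynomial $p$ of the last $L$ symbols satisfies $|w_n-p|\le q^{L+1}/(1-q)$. So one of the words counted above has
\begin{equation}\label{small}
|p(qe^{-i\beta})|\le q^{L+1}/(1-q).
\end{equation}

Since $p(0)=1$ and the coefficients are bounded by $1$, Jensen's formula bounds the number of zeros of $p$ in $|\lambda|<(1+q)/2$ by some $D=D(q)$. Divide $p$ by the Blaschke product of these zeros in that disc. The quotient is zero-free and uniformly bounded, and has modulus at least $1$ at $0$. By Harnack's inequality it is uniformly bounded below on $|\lambda|=q$. Thus, for large $L$, \eqref{small} puts $\lambda$ within $O(q^{L/D})$ of one of at most $D$ points.

The generic, non-regular points of $U$ are therefore covered by $O(L4^{L/M})$ intervals of length $O(q^{L/D})$. Their dimension is at most $D\log4/(M|\log q|)$. Countably many such $U$ cover all generic points, and $M$ is arbitrary.
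\end{proof}

\begin{lemma}\label{dense}
If $\beta$ is regular and $\beta/\pi$ is irrational, the start phases of connections are dense in $(0,\pi)$.
\end{lemma}

\begin{proof}
Suppose an open interval of length $\ell$ contains none. Then all its points, started with $E_0=0$, follow the same itinerary, and no $g_n$ vanishes on it. By \eqref{gn}, the orbit of its midpoint satisfies $|g_n|\ge\kappa\sin(\ell/2)$ for all $n$.

This orbit has two arbitrarily close states, say at times $m$ and $m+p$. While two states follow the same word, their phase difference is constant, and their distance stays within a fixed multiple of its initial value. The bound on $|g_n|$ therefore forces them to follow the same itinerary forever. So the itinerary has period $p$ from time $m$ on.

It follows that $w_{m+jp}$ converges as $j\to\infty$, and that $\phi_{m+jp}=\phi_m+j\alpha$ with $\alpha\equiv p\beta\pmod\pi$. As $\alpha\notin2\pi\mathbb Z$, the averages of $g_{m+jp}$ over $j$ tend to zero. But these numbers have a fixed sign and are bounded away from zero, a contradiction.
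\end{proof}

Put $\ell=\frac12\min(\beta,\pi)$. A \emph{net} is a finite set of connections which contains the corner and has at least two start phases in every open subinterval of $(0,\pi)$ of length $\ell$. Under the hypotheses of Lemma \ref{dense} there is a net that remains a net for nearby $\beta$. Every connection $c$ has a link with $k=1$ into a net. Indeed, if $\psi_c\le\pi-\ell$ it has at least two, and otherwise it has one to the corner.

The next lemma will supply a fold in an unstable manifold.

\begin{lemma}\label{neg}
If $\beta$ is regular and generic, then from every connection some path leads to a connection of negative slope.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the nonempty set of connections that can be reached, and suppose they all have positive slope. Then the corner is not in $\mathcal C$, so $\psi_c+\beta\le\pi$ for $c\in\mathcal C$. Equality would give a second zero of $g$ on a weak orbit continuing $c$. Hence $g>0$ on the segment $J_c=[\psi_c,\psi_c+\beta]\times\{0\}$.

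Call a state \emph{safe} if its forward orbit never meets $g=0$. The final state of $c$ is $\zeta_c=(\psi_c-\pi,\sin\psi_c)$, and
\begin{equation}\label{glue}
\T\zeta_c=(\psi_c+\beta,0),\qquad \R\zeta_c=\T(\psi_c,0).
\end{equation}
By Lemma \ref{generic} both images are safe. So both endpoints of $J_c$ are safe.

An \emph{arc} is the graph of a continuous function $E(\phi)$ over a compact interval of lifted phases, made of finitely many pieces with safe endpoints. The interior of each piece must be an iterate of an open subinterval of some $J_c$, $c\in\mathcal C$, with no earlier zero of $g$. The \emph{length} of an arc is that of its phase interval.

A zero of $g$ on an arc is the final state of a connection in $\mathcal C$, so $g$ has positive derivative there. Thus $g$ has at most one zero on an arc, and is negative to its left and positive to its right. An arc with no zero maps to an arc of equal length. By Lemma \ref{dense}, some iterate $\Gamma$ of any arc contains a zero $\zeta_c$.

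Split $\Gamma$ there into a left part $\Gamma_-$ and a right part $\Gamma_+$. By \eqref{glue}, $J_c\cup\T\Gamma_+$ is an arc. It has $g>0$ at its left end, hence everywhere. By \eqref{glue} again,
\[
\R\Gamma_-\cup\T(J_c\cup\T\Gamma_+)
\]
is an arc, and it is longer than $\Gamma$ by $\beta$. So there are arbitrarily long arcs.

On a long arc, $\sin\phi\ge0$ somewhere within $\pi$ of the left end, so $g>0$ beyond that distance. The part with $g\ge0$ therefore maps under $\T$ to an arc shorter by at most $\pi$. Repeat this $m$ times. On the resulting arc, \eqref{gn} gives
\[
g=\im(w_me^{i\phi})+O(q^m),\qquad
|w_m|=\left|\frac{1-(-\lambda)^{m+1}}{1+\lambda}\right|\ge\frac{1-q}2 .
\]
For large $m$, $g$ is negative somewhere in every interval of length $2\pi$. Starting from an arc longer than $(m+4)\pi$ gives a contradiction.
\end{proof}

\subsubsection*{Continuation to a thin strip}

All functions below are also analytic in $\omega$. A remainder $O(\delta^j)$ is $\delta^j$ times an analytic function, so it may be differentiated in the other variables.

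\begin{lemma}\label{pass}
Let $c$ be a connection. For small $\delta>0$ there is a locally unique trajectory which follows $c$ with prescribed entry speed $V/\delta^2>0$ and final exit speed $V'/\delta^2>0$. Its entry and exit phases are
\[
\phi_c+\delta^2P_c(V,V',\delta),\qquad \psi_c+\delta^2Q_c(V,V',\delta).
\]
For ordinary $c$, the functions $P_c,Q_c$ are analytic near $[0,\infty)^2\times\{0\}$, and
\begin{equation}\label{ord}
P_c(V,V',0)=Q_c(V,V',0)=(V'^2-q^nV^2)/G_c .
\end{equation}
For the corner they are analytic near $\{0\}\times[0,\infty)\times\{0\}$, and
\begin{equation}\label{cor}
Q_c(0,V',0)=\frac{2\omega\theta}3-\frac{16}{\theta^2},\qquad
V'=\frac4\theta-\frac{\omega\theta^2}{24},\qquad 0<\theta\le(96/\omega)^{1/3}.
\end{equation}
The statement for the corner holds for every $\gamma>0$.
\end{lemma}

\begin{proof}
Let $c$ be ordinary. Integrate forward from entry data $(\phi,u)$ near $(\phi_c,0)$ to the $n$th arrival. Integrate backward to the same section from exit data $(\psi,u')$ near $(\psi_c,0)$. At $\eps=0$ each edge reached in these integrations is reached transversally. So both results are analytic in the data and in $\eps$. At $\eps=0$ they agree exactly when
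\[
\psi-\psi_c=\phi-\phi_c,\qquad u'^2=G_c\sin(\phi-\phi_c)+q^nu^2 .
\]
As $G_c\ne0$, we can solve for $\phi,\psi$ analytically in $(u,u',\eps)$. Substituting $u=\delta V$, $u'=\delta V'$ and $\eps=\delta^3$ gives \eqref{ord}. For $u,u'>0$ the solution is a true trajectory: $z_{rr}>0$ in the first crossing and $z_{rr}<0$ in the last, so $z_r>0$ in both.

For the corner, write the time since phase $\pi$ as $\delta^2r$. The equation inside the strip becomes
\[
z_{rr}=-\frac{\sin(\omega\delta^2r)}{4\delta^2}-\gamma\delta^2z_r+\delta^4(1-z),
\]
which is analytic in $\delta$ and reduces to $z_{rr}=-\omega r/4$ at $\delta=0$. A limit solution starting at rest at $r=-r_0$ has, a time $\theta$ later,
\[
z=\omega\theta^2(3r_0-\theta)/24,\qquad z_r=\omega\theta(2r_0-\theta)/8 .
\]
The condition $z=2$ gives $r_0=\theta/3+16/(\omega\theta^2)$. Then $z_r=V'$ and $Q_c=\omega(\theta-r_0)$ give \eqref{cor}. The implicit function theorem applies because $\partial z/\partial r_0>0$ and $dV'/d\theta<0$. The limit velocity is positive inside the strip, and has nonzero derivative at any endpoint where it vanishes. So the perturbed velocity is positive when $V,V'>0$.
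\end{proof}

Reflections with small $u$ at a phase with $\sin\phi<0$ are also analytic. In \eqref{inside}, the function $z/r$ has the simple zero $r=-8u/\sin\phi$ at $\eps=0$. Its continuation and the outgoing speed vanish at $u=0$ for every $\eps$. Such a reflection therefore changes the phase by $O(\delta^3)$ and multiplies the speed by $1+O(\delta^3)$.

\begin{lemma}\label{shadow}
Fix finitely many links, and let $\delta>0$ be small.
\begin{enumerate}
\item[(a)] Each bi-infinite path of these links is followed by a locally unique trajectory, which depends continuously on the path. These trajectories are uniformly hyperbolic, with expansion at least a constant times $\delta^{-4}$ per link.
\item[(b)] Let a left-infinite path end at $c$, and let $V'$ range over a fixed compact subset of $(0,\infty)$. The path is followed by a trajectory with final exit speed $V'/\delta^2$ and exit phase $\psi_c+\delta^2Q_c(0,V',0)+O(\delta^3)$.
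\item[(c)] Likewise, a right-infinite path starting at an ordinary $c$ is followed by a trajectory with entry speed $V/\delta^2$ and entry phase $\phi_c+\delta^2P_c(V,0,0)+O(\delta^3)$.
\end{enumerate}
In (b) and (c), a path with a periodic tail gives trajectories asymptotic to the corresponding periodic orbit.
\end{lemma}

\begin{proof}
Let the $j$th link, with $k=k_j$ flights, join $c_j$ to $c_{j+1}$. Its unknown launch and arrival speeds $v_j,\bar v_j$ must satisfy $\bar v_j=\rho^k(v_j)+O(\delta^3)$ and
\[
\psi_{c_j}+\delta^2Q_{c_j}(\delta^2\bar v_{j-1},\delta^2v_j,\delta)+\omega\tau_k(v_j)+O(\delta^3)
\equiv\phi_{c_{j+1}}+\delta^2P_{c_{j+1}}(\delta^2\bar v_j,\delta^2v_{j+1},\delta).
\]
At $\delta=0$ this is \eqref{link}. Since $\tau_k'>0$, we can solve analytically:
\begin{equation}\label{H}
(v_j,\bar v_j)=H_j(\delta^2\bar v_{j-1},\delta^2v_{j+1},\delta).
\end{equation}
There are finitely many functions $H_j$, and their derivatives in the first two arguments are $O(\delta^2)$. So \eqref{H} is a contraction, with constant $C\delta^4$, on a small ball in $\ell^\infty$ around the limit speeds. Its fixed point is analytic in the parameters. Changing the path $m$ links away changes $(v_j,\bar v_j)$ by at most a constant times $(C\delta^4)^{m-1}$. This gives existence, continuity and the final assertion.

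For (b) and (c), replace the boundary argument of the last or first $H_j$ by the prescribed value and use the same contraction.

For hyperbolicity, note that $(\bar v_{j-1},v_j)$ are local coordinates on the entry section of $c_j$. They determine the entry state by Lemma \ref{pass}, and the flow gives the inverse. Tangent vectors obey
\[
\max(|dv_j|,|d\bar v_j|)\le C\delta^4\max(|d\bar v_{j-1}|,|dv_{j+1}|).
\]
Hence the cones $|dv_j|\ge|d\bar v_{j-1}|$ are strictly forward invariant and expand by at least $(C\delta^4)^{-1}$. The complementary cones do the same backward.
\end{proof}

\subsubsection*{Horseshoes}

\begin{proof}[Proof of Theorem \ref{horse}]
Suppose $\gamma<2$ and a net exists. Consider the finite graph of its links with $k=1$. Every vertex has either two outgoing links or a link to the corner, and the corner has at least two. So a terminal strongly connected component defines a transitive edge shift with entropy at least $\frac12\log2$.

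Apply Lemma \ref{shadow}(a). Along these trajectories the starts of connections have bounded speed, while all other arrivals have speed of order $1/\eps$. The phases and speeds of the slow arrivals identify the path. Hence the return map to the slow arrivals is conjugate to the edge shift. The return times are bounded independently of $\delta$, and $\delta^{-4}=(4A)^{2/3}$. This gives both lower bounds.

If $\gamma\ge2$, or if $\gamma<2$ and $\omega>3\nu$, no net is needed. The corner has two links to itself, given by $\omega\tau(v)=\pi$ and $\omega\tau(v)=3\pi$, and the same argument applies.

For $\gamma<2$, let $N_\gamma$ consist of those $\omega\le3\nu$ that have no neighbourhood on which nets exist. It is closed, and has dimension zero by Lemmas \ref{dim} and \ref{dense}.

Finally let $\gamma=0.1$ and $\omega=0.3$. Then $\beta/\pi=6/\sqrt{399}$ is irrational, $q<0.731$, and $54^\circ<\beta<54.1^\circ$. The power series $w_n/(1-\lambda)$ has constant term $1$ and coefficients in $\{0,1\}$. In this range of $\beta$ we have $\cos j\beta\ge0$ for $j=1,5,6,7,8$. So for every word
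\[
\re\frac{w_n}{1-\lambda}\ge1-\sum_{j=2}^4q^j|\cos j\beta|-\frac{q^9}{1-q}
>1-0.168-0.373-0.232-0.222>0 .
\]
Thus $\beta$ is regular, and Lemma \ref{dense} applies.
\end{proof}

\subsubsection*{Strange attractors}

We use the following result of Wang and Young \cite[Theorem 9 of the arXiv version]{WY}, which builds on Mora and Viana \cite{MV}. Let a smooth one-parameter family of surface diffeomorphisms have a saddle with multipliers $0<\sigma_1<1<\sigma_2$ and $\sigma_1\sigma_2<1$. Assume the finite-order non-resonance conditions of Sternberg's linearization theorem. Suppose the saddle has a quadratic homoclinic tangency that unfolds with nonzero speed. Then, for a positive measure set of nearby parameters, there is an attractor carrying an ergodic SRB measure with a positive exponent. The result involves only a neighbourhood of the saddle and the homoclinic orbit.

\begin{proof}[Proof of Theorem \ref{attr}]
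We regard $W$ as an interval of $\beta$ and shrink it finitely many times, independently of $A$.

\emph{Step 1: a saddle.} By Lemmas \ref{dim} and \ref{dense}, we may assume that $|w_n|\ge\kappa$ for all admissible words on $W$, and that one net $\mathcal F$ continues over $W$. Paths persist under small changes of $\beta$. Choose a parameter at which the number of ordered pairs in $\mathcal F$ joined by a path is largest. Near it the set of such pairs is constant, and we shrink $W$ accordingly.

Since $\mathcal F$ is finite, it contains a connection $c_*$ such that every member of $\mathcal F$ reachable from $c_*$ leads back to $c_*$. This holds throughout $W$. Every connection has a link into $\mathcal F$, so $c_*$ lies on a closed path. Fix one, shrinking $W$ so that it persists. By Lemma \ref{shadow} it gives a periodic saddle $\mathcal O$.

\emph{Step 2: a fold.} Choose a generic $\beta_0\in W$. By Lemma \ref{neg}, a path leads from $c_*$ to some $c$ with $G_c<0$. Let $k\ge1$ be the first integer with $\sin(\psi_c+k\beta_0)>0$. It exists because $\beta_0/\pi$ is irrational. By Lemma \ref{generic}, $\sin(\psi_c+j\beta_0)<0$ for $1\le j<k$. Shrink $W$ around $\beta_0$ so that all this persists, and put
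\[
\chi=\psi_c+k\beta,\qquad
b=\omega(1+q^{-1/2})\sum_{j=0}^{k-1}q^{-j/2},\qquad
B(V)=Q_c(0,V,0)-\frac bV .
\]
The function $B$ has a nondegenerate maximum on $(0,\infty)$. For ordinary $c$ it equals $V^2/G_c-b/V$. For the corner, in the coordinate $\theta$ of \eqref{cor}, it equals
\[
\frac{2\omega\theta}3-\frac{16}{\theta^2}-\frac{b\,\theta}{4-\omega\theta^3/24}.
\]
Each expression has negative second derivative and tends to $-\infty$ at both ends of its range. After shrinking $W$, there is $\eta_0>0$ such that $B(V)+\eta V^2$ has a nondegenerate local maximum for all $|\eta|<\eta_0$ and $\beta\in W$.

\emph{Step 3: the tip of the fold meets a connection.} We may assume that
\[
C_0=\sup_W|\chi'|+\frac{q}{\kappa(1-q)^2}
\]
is finite. Choose $n_0>C_0$ with $q^{n_0}/\kappa<\eta_0$. At $\beta_0$, the orbit of $(\chi,0)$ continues $c$, so it never meets $g=0$. Shrink $W$ so that $g_0,\dots,g_{n_0}$ along this orbit are nonzero on $W$.

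As long as the first $n$ symbols are constant on $W$, we have $g_n=|w_n|\sin\Theta_n$, where
\[
\Theta_n=\arg w_n+\chi+n\beta+\text{const},\qquad \Theta_n'\ge n-C_0 .
\]
Here we used $|dw_n/d\beta|\le q/(1-q)^2$. So some $g_n$ must vanish on $W$. Take the least such $n$, and a zero $\beta_1$. This gives an ordinary connection $c'$ of length $n>n_0$ such that
\begin{equation}\label{cross}
\chi-\phi_{c'}=0,\qquad \frac{d}{d\beta}(\chi-\phi_{c'})=\Theta_n'>0\qquad\text{at }\beta_1 ,
\end{equation}
for suitable lifts of the phases.

We claim that a path leads from $c'$ to $c_*$ at $\beta_1$. There is a link from $c'$ to some $c''\in\mathcal F$, and it persists near $\beta_1$. As $v\to\infty$, $\omega\tau_j(v)$ increases to $j\beta$. So by \eqref{cross}, for $\beta$ slightly above $\beta_1$ there is a link with $k$ flights from $c$ to $c'$. There $c''$ is reachable from $c_*$. By Step 1, $c''$ leads back to $c_*$ at every parameter in $W$, including $\beta_1$. This proves the claim.

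\emph{Step 4: a tangency.} Work near $\beta_1$. Lemma \ref{shadow}(b) gives an arc of $W^u(\mathcal O)$ which exits $c$ with speed $V/\delta^2$. Follow it through $k$ flights and $k-1$ reflections. By \eqref{flight}, it arrives with phase $\chi+\delta^2B(V)+O(\delta^3)$ and speed $\bar V/\delta^2$, where $\bar V=q^{k/2}V+O(\delta)$.

On the same section, Lemma \ref{shadow}(c) gives an arc of $W^s(\mathcal O)$ with phase $\phi_{c'}-\delta^2q^n\bar V^2/G_{c'}+O(\delta^3)$. Both arcs are graphs over $\bar V$. The difference of their phases is
\[
\Delta=\chi-\phi_{c'}+\delta^2\Bigl(B(V)+\frac{q^{n+k}}{G_{c'}}V^2\Bigr)+O(\delta^3).
\]
Since $|G_{c'}|\ge\kappa$, the bracket has a nondegenerate critical point $V_1$ at $\beta_1$. The equations $\Delta=0$ and $\delta^{-2}\partial_V\Delta=0$ hold at $(V,\beta,\delta)=(V_1,\beta_1,0)$. Their Jacobian in $(V,\beta)$ is nonsingular there, by nondegeneracy and \eqref{cross}. So for every small $\delta>0$ they have a solution with $\beta\in W$, $\partial_V^2\Delta\ne0$ and $\partial_\beta\Delta\ne0$. This is a quadratic homoclinic tangency that unfolds with nonzero speed.

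\emph{Step 5: the multipliers.} Traverse $\mathcal O$ twice, so that its multipliers are positive. Liouville's formula gives $\sigma_1\sigma_2=e^{-\gamma T}$, where the time $T$ of this double circuit has a finite positive limit as $\delta\to0$. By Lemma \ref{shadow}, $\sigma_2\to\infty$. Hence $\log\sigma_1/\log\sigma_2\to-1$, and the order of non-resonance needed in Sternberg's theorem stays bounded. A resonance reads
\[
\sigma_1^i\sigma_2^j=e^{-\gamma Ti}\sigma_2^{\,j-i}=1,\qquad (i,j)\in\mathbb Z^2\setminus\{0\}.
\]
This is impossible for $i=j$. For $i\ne j$ of bounded size it is impossible once $\delta$ is small. The quoted theorem now applies. The last assertion follows because the stable manifolds of typical points of an SRB measure fill a set of positive Lebesgue measure.
\end{proof}

\section{Random driving}

\subsection{Dynamical equations}

In the random model of \cite{JN}, the force is redrawn at each entry into the strip. We take the draws $\xi_j$ to be independent centred Gaussian variables with a common positive variance. During the $j$th visit,
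\begin{equation}\label{random}
\ddot y+\gamma\dot y+y=F_j,\qquad F_j=A\xi_j .
\end{equation}

\subsection{Analytical results}

\begin{theorem}\label{rest}
Let $0<\gamma<2$ and $A>0$, and take any initial state with $|y|\ne1$. Almost surely the trajectory enters the strip only finitely often and converges to a point of rest. Both Lyapunov exponents of its eventual motion equal $-\gamma/2$.
\end{theorem}

\begin{proof}
Let $v_j$ be the $j$th entry speed, with $v_j=0$ if there is no such entry. By symmetry we may describe each entry as occurring at $y=-1$.

The solution of \eqref{random} with $v=F=0$ rises to its first turning point at $y=\sqrt q<1$. For any constant $F$, the distance $|y-F|$ never again exceeds its value at a turning point. So there are $v_*,F_*>0$ such that an entry with $v\le v_*$ and $|F|\le F_*$ is the last.

Now let $v\ge v_*$, and continue the solution of \eqref{random} to its first maximum $y_{\max}(F)$. This function is continuous, tends to $-1$ as $F\to-\infty$, and tends to $+\infty$ as $F\to+\infty$. Take $F$ slightly above the largest solution of $y_{\max}(F)=1$. The trajectory then exits with speed in $(0,v_*)$, so it re-enters with speed below $v_*$. This is an open condition on $(v,F)$.

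A Gaussian law gives positive probability to every interval. By compactness, for each $M$ there is $p_M>0$ such that, whenever $v_j\le M$, the conditional probability of finitely many entries is at least $p_M$.

The quantity $(\dot y^2+y^2)/2-F_jy$ decreases during a visit, so the squared exit speed is at most $v_j^2+4|F_j|$. Fix $q'\in(q,1)$. By \eqref{flight},
\[
v_{j+1}^2\le q'(v_j^2+4|F_j|)+C .
\]
Hence $\sup_j\mathbb Ev_j^2<\infty$, and Fatou's lemma gives $\liminf v_j<\infty$ almost surely. So the conditional probability of finitely many entries almost surely does not tend to $0$. By L\'evy's zero--one law, that event has probability one.

Every flight returns, so the trajectory stays in the strip after its last entry. There it solves \eqref{random} with a constant force, and the characteristic roots are $-\gamma/2\pm i\nu$.
\end{proof}

\section{Discussion}

The stretching comes from slow exits. An arbitrarily small change of the scaled energy can change the next flight time by an amount of order one. The sinusoidal drive converts this delay into a change of force. The random drive does not depend on the entry time, so it lacks this feedback. It also holds its value during a visit, which lets it trap the oscillator. By Theorem \ref{rest}, the irregular random motion reported in \cite{JN} is a transient, and the two drives have different long-time behaviour.

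Our thresholds for $A$ are not explicit. Theorem \ref{horse} covers the damping, frequencies and amplitude of \cite{JN} for all small $s$, but it does not certify the particular width $s=0.1$. The attractors of Theorem \ref{attr} may be small, and we do not claim that they include the attractor plotted there. We also leave open whether any exceptional frequency really lacks a horseshoe.

\section{Conclusion}

Confining a sinusoidal drive to a thin strip produces horseshoes at every damping and at all frequencies outside a set of dimension zero. Below critical damping it produces strange attractors in every frequency interval. In that range, the Gaussian drive brings the oscillator to rest with probability one.

\end{document}
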